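\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\gp}[1]{\langle#1\rangle}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\let\ge\geqslant
\let\le\leqslant
\let\phi\varphi

\newtheorem*{KMT}{Klyachko--Mazhuga Theorem {\rm\cite{KM18}}}
\newtheorem*{BT}{Bogopolski Theorem {\rm\cite{Bog19,Bog22}}}
\newtheorem*{MT}{Main Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}

\title{Verbally closed subgroups with nontrivial finite radical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
By a theorem of Klyachko and Mazhuga, extended by Bogopolski, an
acylindrically hyperbolic group with trivial finite radical is algebraically
closed in every group in which it is verbally closed. We determine exactly
which acylindrically hyperbolic groups with \emph{nilpotent} finite radical
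have this property. We also establish the property when the radical contains
only one minimal normal subgroup of the group, and this subgroup is
nonabelian. Both results are new already for virtually free groups.
\end{abstract}

\section{Introduction}

Following \cite{MR14}, we say that a subgroup $H$ of a group $G$ is
\emph{verbally closed} if, for every coefficient-free word $w$ and every
$h\in H$, the equation
$$
w(x_1,\dots,x_n)=h
$$
is solvable in $H$ whenever it is solvable in $G$. The subgroup is
\emph{algebraically closed} if the same is true of all finite systems of
equations with coefficients in $H$. Retracts are algebraically closed. By
\cite[Proposition 2.2]{MR14}, the converse holds in two cases:
\begin{itemize}
\item $H$ is finitely generated and $G$ is finitely presented;
\item $H$ is equationally Noetherian (e.g., virtually free or hyperbolic) and
$G$ is generated by $H$ and finitely many other elements.
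\end{itemize}
A group is \emph{strongly verbally closed} \cite{Mazh18} if it is
algebraically closed in each group containing it as a verbally closed
subgroup.

Myasnikov and Roman'kov \cite{MR14} showed that a free group of finite rank
has no verbally closed subgroups other than retracts. The first theorem of this
kind with an arbitrary ambient group is the following.

\begin{KMT}
An infinite virtually free group is strongly verbally closed if it is not
dihedral and all its infinite abelian subgroups are cyclic.
\end{KMT}

This was later extended to virtually free groups without nontrivial finite
normal subgroups \cite{KMM18}, to surface groups other than the Klein bottle
group \cite{Mazh18}, and to free products \cite{Mazh19}. The most general
extension concerns \emph{acylindrically hyperbolic} groups, i.e.\ groups with a
non-elementary acylindrical action on a hyperbolic space \cite{Osin16}. This
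class contains all virtually free groups and all hyperbolic groups, apart from
the virtually cyclic ones. Each group in it has a largest finite normal
subgroup, the \emph{finite radical} \cite[Theorem 2.24]{DGO17}.

\begin{BT}
An acylindrically hyperbolic group with trivial finite radical is strongly
verbally closed.
\end{BT}

The hypotheses of the Klyachko--Mazhuga theorem also force the radical to be
trivial, and this restriction cannot simply be deleted \cite{KM18}. For
nontrivial radicals, the general results known to us are obstructions. The
centre of a finite strongly verbally closed group is a direct factor
\cite{KMO23}. Denissov \cite{Den24} extended this to finite normal subgroups of
arbitrary strongly verbally closed groups; in particular, a nilpotent radical
must be abelian. Denissov and Klyachko \cite{DK24} proved, under mild
assumptions, that the centre of a finitely generated strongly verbally closed
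group is pure, and asked whether it is always a direct factor.

We give a necessary and sufficient condition for all nilpotent radicals. To
state it, regard a finite abelian normal subgroup $K$ of $H$ as a right
$H$-module. A \emph{component} of $K$ is any nonzero indecomposable direct
summand $A$ of this module (no decomposition is fixed). A character
$\chi\colon A\to\Q/\Z$ is \emph{core-free} if its kernel contains no nontrivial
normal subgroup of $H$. A \emph{crossed homomorphism} is a map
$\delta\colon H\to A$ such that $\delta(xy)=\delta(x)^y+\delta(y)$.

\begin{MT}
Let $H$ be an acylindrically hyperbolic group with finite radical $K$.
\begin{enumerate}
\item[\rm1)]
Suppose that $K$ is nilpotent. Then $H$ is strongly verbally closed if and only
if $K$ is abelian and the following two conditions hold.
\begin{enumerate}
\item[\rm(A)]
If $A$ is a component of $K$ and $S\subseteq A$ is a minimal normal subgroup of
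$H$, then the centraliser of $S$ has the form $A\times D$ with $D$ normal
in~$H$.
\item[\rm(B)]
There is an element $h\in H$ such that each noncentral component $A$ of $K$ has
a core-free character $\chi$ satisfying, for all crossed homomorphisms
$\delta\colon H\to A$,
\begin{align*}
\chi(\delta(h))&=0 &&\text{if $\delta$ is not injective on $A$,}\\
\chi(\delta(h))&\ne0 &&\text{if $\delta$ is the identity on $A$.}
\end{align*}
\end{enumerate}
\item[\rm2)]
If $K$ contains exactly one minimal normal subgroup of $H$, and this subgroup
is nonabelian, then $H$ is strongly verbally closed.
\item[\rm3)]
Let $K$ be arbitrary and let $H$ be strongly verbally closed. If $L$ is the
centraliser of a finite normal subgroup of $H$, then the centre of $L$ is a
direct factor of $L$, with a complement normal in $H$. In particular, the
centre of $H$ is a direct factor of $H$.
\end{enumerate}
\end{MT}

For $K=1$, conditions (A) and (B) are empty, and assertion 1) is the Bogopolski
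theorem. If $H$ is virtually free or hyperbolic and is strongly verbally closed
by 1) or 2), then it is a retract of every finitely generated group in which it
is verbally closed. Assertion 3) answers the question of Denissov and Klyachko
for acylindrically hyperbolic groups.

The criterion often takes a simple form. In the three corollaries, $H$ is
acylindrically hyperbolic and $K$ is its finite radical.

\begin{Corollary}\label{Ccyc}
Let $K$ be cyclic. Then $H$ is strongly verbally closed if and only if $K$ has
a complement in $H$ and, for every prime $p$, the group of automorphisms
induced by $H$ on the Sylow $p$-subgroup of $K$ has order prime to $p$.
\end{Corollary}

\begin{Corollary}\label{Cmin}
Let $K$ be a minimal normal subgroup. Then $H$ is strongly verbally closed if
and only if either $K$ is nonabelian or its centraliser has the form
$K\times D$ with $D$ normal in $H$.
\end{Corollary}

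\begin{Corollary}\label{Csplit}
Let $H=K\rtimes B$, where $K$ is a product of abelian minimal normal subgroups
of $H$. Then $H$ is strongly verbally closed if and only if $[K,H]$ is the
normal closure of one element.
\end{Corollary}

Section 2 shows that the conditions of the theorem are needed and explains what
remains open. The proofs are in Section 3. As in \cite{MR14,KM18,Bog19}, a
system is encoded in one equation by a test word, and we use Bogopolski's words
for this. They control a solution only modulo $K$. Our two main new steps are
to preserve one prescribed equation exactly (Lemma~\ref{Lkey}) and to show that
one equation suffices under (A) and (B). The second step uses a duality
argument in the spirit of the theory of pure-injective modules \cite{War69},
and separates modules by elements of a group ring, as was done for dihedral
groups in \cite{KMM18,KMO23}. Assertion 2) is an analogue of the theorem of
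\cite{KMO23} on finite groups with nonabelian monolith. The proof of 3) adapts
the construction of \cite{KMO23,Den24}, which is based on fibre products and
Chevalley's theorem.

Our notation is as follows. We write $x^y=y^{-1}xy$. The centraliser in $H$ of
a set $X$ is $C(X)$; the centre and the commutator subgroup of a group $L$ are
$Z(L)$ and $L'$. Abelian normal subgroups are written additively when they are
treated as modules. The symbols $\Z_n$ and $F_2$ denote the cyclic group of
order $n$ and the free group of rank two.

\section{Examples}

\noindent{\bf The radical may be nontrivial.}
By Corollaries \ref{Ccyc} and \ref{Cmin}, all semidirect products
$\Z_3\rtimes F_2$ and $A_5\rtimes F_2$ are strongly verbally closed, and so is
the amalgam $S_3*_{\Z_3}(\Z_3\times\Z_3)$. These virtually free groups are not
covered by the Klyachko--Mazhuga or Bogopolski theorems.

\head{Condition (A).}
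The group $S_3*_{\Z_3}\Z_9$ has radical $\Z_3$ and satisfies (B) (see the proof
of Corollary~\ref{Cmin}). It violates (A), because the radical is not a direct
factor of $\Z_9$. Thus it is not strongly verbally closed. Since its centre is
trivial and its radical is abelian, the obstructions of \cite{Den24,DK24} do
not detect this. Another such example is
$$
\gp{a,b,c,d,z\mid [a,b][c,d]=z,\ z^2=1,\ z\text{ is central}}.
$$
Its centre $\gp z$ is pure, but it is not a direct factor.

\head{Condition (B).}
Let both generators of $F_2$ act on $\Z_3^2$ by inversion. The group
$\Z_3^2\rtimes F_2$ satisfies (A), but it is not strongly verbally closed by
Corollary~\ref{Csplit}. If instead the generators act by the matrices
$\mathrm{diag}(-1,1)$ and $\mathrm{diag}(1,-1)$, the same corollary gives a
strongly verbally closed group.

\head{The minimal normal subgroup in assertion 2) is unique.}
It is not enough to forbid abelian normal subgroups. Fix an epimorphism
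$\varepsilon\colon F_2\to\{\pm1\}$ and put
$$
H=\{(s_1,\dots,s_5,f)\in S_5^5\times F_2\mid
\operatorname{sgn}s_i=\varepsilon(f)\text{ for all }i\}.
$$
The radical is $K=M_1\times\dots\times M_5$, where $M_j\simeq A_5$. Embed $H$
diagonally in $G=\prod_j H/M_j$.

The group $S_5$ has four even and three odd conjugacy classes. So every
$h\in H$ has two conjugate coordinates, say $s_j=s_i^c$ with $i\ne j$.
Replacing the $j$th coordinate by the $c$-conjugate of the $i$th one defines a
homomorphism $H/M_j\to H$ that takes $hM_j$ to $h$. Hence $H$ is verbally
closed in $G$.

Suppose that there is a retraction $G\to H$. The images of the five factors
commute pairwise and generate the centreless group $H$, so $H$ is their direct
product. Since $H/K$ is free, all of them but one lie in $K$. These four images
are trivial, because $H$ induces an outer automorphism on each $M_i$. Thus the
retraction factors through some $H/M_j$ and kills $M_j$, which is absurd. As
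$G$ is finitely presented, $H$ is not algebraically closed in $G$.

\head{Arbitrary radicals.}
We do not have a criterion for all radicals. Such a criterion would include a
description of the finite strongly verbally closed groups, because
\begin{quote}\sl
for a finite group $K$, the group $H=K\times F_2$ is strongly verbally closed
if and only if $K$ is.
\end{quote}
Indeed, the property passes to direct factors \cite{DK24}. Conversely, let $K$
have the property, and let $H$ be verbally closed in a finitely presented group
$G$ (this case suffices; see Section 3). Then $K$ and $F_2$ are verbally closed
in $G$, so both are retracts of $G$. The two retractions give a homomorphism
$G\to H$ whose restriction to $H$ is the identity on $K$ and modulo $K$. This
restriction is an automorphism, so $H$ is a retract.

\section{Proof of the Main Theorem}

The group $\Gamma=H/K$ is acylindrically hyperbolic and has trivial finite
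radical \cite[Lemma 3.9]{MO15}. Consider a generating set $\mathcal X$ of
$\Gamma$ for which the Cayley graph is hyperbolic and the action on it is
acylindrical and non-elementary. A loxodromic element $u$ lies in a unique
maximal virtually cyclic subgroup $E(u)$, which consists of all $g$ such that
$\gp u^g\cap\gp u\ne1$ \cite[Lemma 6.5, Corollary 6.6]{DGO17}. The element $u$
is \emph{special} (with respect to $\mathcal X$) if $E(u)=\gp u$. In this case
$\gp u$ is malnormal; in particular, it contains the roots and the centralisers
of its nontrivial elements.

Elements are \emph{jointly special} if they are special with respect to the
same generating set. Two elements are \emph{commensurable} if some nonzero
powers of them are conjugate. We need three facts about $\Gamma$.

\begin{enumerate}
\item[(I)] \cite[Lemma 4.4]{Bog19}
{\sl Special elements exist.}
\item[(II)] \cite[Corollary 5.3]{Bog19}
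{\sl Let $a_1,\dots,a_k$, where $k\ge3$, be jointly special and pairwise
non-commensurable. Then there is a word $\mathcal U$ such that every solution
in $\Gamma$ of the equation
$$
\mathcal U(x_1,\dots,x_k)=\mathcal U(a_1,\dots,a_k)
$$
is simultaneously conjugate to $(a_1,\dots,a_k)$, and the elements
$a_1,\dots,a_k$, $\mathcal U(a_1,\dots,a_k)$ are jointly special and pairwise
non-commensurable.}
\item[(III)] \cite[Proposition 2.8]{Bog18}
{\sl For jointly special non-commensurable elements $a$ and $b$, there is $n_0$
with the following property. If $n,m>n_0$, $|n-m|>n_0$, and $c^nd^m=a^nb^m$,
then either $c$ is conjugate to $a$, or $c^n$ and $d^m$ lie in a common
virtually cyclic subgroup.}
\end{enumerate}

The next lemma is a variant of \cite[Lemma 3.2]{OT13} and
\cite[Lemma 4.3]{Bog19}. We prove it in the form that we need.

\begin{Lemma}\label{Lspec}
Let $u$ be special with respect to $\mathcal X$ and let $g\notin\gp u$. Then
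$u^kg$ is special with respect to $\mathcal X$ for all large $k$. Moreover, it
is not commensurable with a given element special with respect to $\mathcal X$
if $k$ is large enough.
\end{Lemma}

\begin{proof}
Put $E=\gp u$ and $b=u^kg$. We use a standard consequence of acylindricity (see
\cite[Section 6.1]{DGO17}):
\begin{quote}\sl
$(*)$ for each $\kappa$, the number of points of a coset $fE\ne E$ lying within
distance $\kappa$ of $E$ is bounded independently of $f$.
\end{quote}
All constants below are independent of $k$. The geodesics $[1,b]$ and
$[1,b^{-1}]$ stay boundedly close to $E$ and $g^{-1}E$, respectively. By $(*)$,
the Gromov product $(b,b^{-1})_1$ is bounded, while the length $|b|$ grows
linearly in $k$. Hence, for large $k$, the broken line with vertices $b^j$,
$j\in\Z$, is a uniform quasi-geodesic, and $b$ is loxodromic with stable length
$|b|-O(1)$. The set
$$
\Pi=\{b^ju^i\mid j\in\Z,\ 0\le i\le k\}
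$$
is at bounded Hausdorff distance from this line.

An element $f\in E(b)$ preserves the pair of endpoints of the line. So each of
the points $f,fu,\dots,fu^k$ is boundedly close to a point $b^ju^i$ of $\Pi$.
These $k+1$ points form a set of diameter $O(k)$, so only boundedly many values
of $j$ occur. Therefore, a definite proportion of them are close to the same
coset $b^jE$. For large $k$, fact $(*)$ gives $b^{-j}f\in E$. If $b^{-j}f\ne1$,
then $E(b)$ contains a nontrivial power of $u$, whence $b\in E(u)=E$ and
$g\in E$. This is false, so $f=b^j$ and $b$ is special.

Commensurable special elements generate conjugate subgroups, and so have equal
stable lengths. The stable length of $b$ tends to infinity, which proves the
last assertion.
\end{proof}

\head{One exact equation.}
Suppose that $H$ is verbally closed in a group in which a finite system
$r_1=\dots=r_l=1$ with coefficients in $H$ has a solution. The group
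$$
G=\bigl(H*F(x_1,\dots,x_t)\bigr)/\gp{\!\gp{r_1,\dots,r_l}\!}
$$
maps to that group identically on $H$. Hence $H$ is a verbally closed subgroup
of $G$. To solve the system in $H$, it suffices to find a retraction $G\to H$.
We fix such a group $G$ until the end of the proof of sufficiency in
assertion~1).

Let $F$ be the free group with basis $\{x_1,\dots,x_t\}\cup\{y_a\mid a\in H\}$.
Let $\pi\colon F\to G$ be the natural epimorphism, with $\pi(y_a)=a$, and put
$R=\ker\pi$. Denote by $\Sigma$ the set of homomorphisms $G\to\Gamma$ extending
the natural map $H\to\Gamma$. A homomorphism $\phi\colon F\to H$ \emph{covers}
$\sigma\in\Sigma$ if it coincides with $\sigma\pi$ modulo $K$.

\begin{Lemma}\label{Lkey}
If $w\in F$ and $\pi(w)\in H$, then there is a homomorphism $\phi\colon F\to H$
that covers some $\sigma\in\Sigma$ and satisfies $\phi(w)=\pi(w)$.
\end{Lemma}

\begin{proof}
For $v\in\pi^{-1}(H)$, put $\bar v=\pi(v)K\in\Gamma$. Regard the relators $r_i$
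as elements of $F$, by replacing each coefficient $a$ with $y_a$. Let
$\mathcal V$ be the finite set consisting of $w$, the words $r_i$, and all
letters $y_a$ occurring in these words. It suffices to find $\phi$ such that
$\phi(w)=\pi(w)$ and $\phi(v)K=\bar v$ for $v\in\mathcal V$. Indeed, we can then
redefine $\phi$ on the remaining letters $y_a$ by $\phi(y_a)=a$.

Put $e=|K|\cdot|\mathrm{Aut}\,K|$. For $x\in H$, the element
$x^{|\mathrm{Aut}\,K|}$ centralises $K$. It follows that
\begin{equation}\label{power}
(xk)^e=x^e\quad\text{for all $x\in H$ and $k\in K$.}
\end{equation}
By (I) and Lemma~\ref{Lspec}, there are $z_1,z_2\in\pi^{-1}(H)$ such that
$\bar z_1$ and $\bar z_2$ are jointly special and non-commensurable. For each
$v\in\mathcal V$, choose $l_v\in\{0,e\}$ so that
$\bar v\bar z_2^{\,l_v}\notin\gp{\bar z_1}$, and put
$$
Y_v=z_1^{k_v}vz_2^{l_v}.
$$
By Lemma~\ref{Lspec}, the exponents $k_v$ can be chosen, one after another, to
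be multiples of $e$ such that $\bar z_1$, $\bar z_2$ and all $\bar Y_v$ are
jointly special and pairwise non-commensurable. Take the word $\mathcal U$
given by (II) for these elements, and let $T\in F$ be the result of
substituting $z_1$, $z_2$ and the $Y_v$ into it.

Take $n_0$ from (III) for the pair $\bar T,\bar Y_w$. Choose $m>\max(n_0,1)$
with $m\equiv1\pmod e$, and put
$$
W=T^nY_w^m,\qquad f=\bar W.
$$
Here $n>m+n_0$ is a multiple of $em$, so large that $f$ is special
(Lemma~\ref{Lspec}). Since $H$ is verbally closed in $G$, there is a
homomorphism $\phi\colon F\to H$ with $\phi(W)=\pi(W)$.

The elements $c=\phi(T)K$ and $d=\phi(Y_w)K$ satisfy $c^nd^m=f$. Suppose that
$c^n$ and $d^m$ lie in a common virtually cyclic subgroup. This subgroup
contains $f$, so it lies in $\gp f$. Since $\gp f$ contains all roots of its
nontrivial elements and $m$ divides $n$, both $c^n$ and $d^m$ belong to
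$\gp{f^m}$. Then $f\in\gp{f^m}$, which is impossible. Thus $c$ is conjugate to
$\bar T$ by (III).

Now (II) gives $g\in\Gamma$ such that $\phi(v)K=\bar v^{\,g}$ for all $v$ in
the subgroup generated by $z_1$, $z_2$ and $\mathcal V$. Taking $v=W$, we see
that $g$ commutes with $f$, so $g\in\gp f$. Compose $\phi$ with conjugation by
a suitable power of $\pi(W)$. This preserves the equality $\phi(W)=\pi(W)$ and
makes $g=1$. Finally,
$$
W=T^n\,Y_w^{m-1}\,z_1^{k_w}\cdot w\cdot z_2^{l_w},
$$
and all four exponents are multiples of $e$. By (\ref{power}), $\phi$ and $\pi$
agree on these four powers. Hence $\phi(w)=\pi(w)$.
\end{proof}

\head{Proof of assertion 2).}
Let $M\subseteq K$ be the minimal normal subgroup, and put $C=C(M)$. Then
$C\cap K=1$, since this intersection is normal and does not contain $M$. So $H$
is the fibre product of $\Gamma$ and the finite group $P=H/C$ over
$\bar P=H/CK$.

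Let $\Psi$ be the set of homomorphisms $\psi\colon F\to P$ that induce the same
map $F\to\bar P$ as $\sigma\pi$ for some $\sigma\in\Sigma$. There are only
finitely many such maps $F\to\bar P$, because they are determined by the images
of $x_1,\dots,x_t$. Hence $\Psi$ is compact in the topology of pointwise
convergence.

Fix $a\in M\setminus\{1\}$. We claim that $a\notin\pi(\ker\psi)$ for some
$\psi\in\Psi$. Otherwise, compactness gives words
$w_1,\dots,w_s\in\pi^{-1}(a)$ such that each $\psi\in\Psi$ kills one of them.
Let $N_i$ be the normal closure of $w_i$ in $F$. Since
$\pi(N_i)\supseteq M=M'$, the iterated commutator subgroup $[N_1,\dots,N_s]$
contains a word $w$ with $\pi(w)=a$. This word lies in all $N_i$, so every
$\psi\in\Psi$ kills it. But Lemma~\ref{Lkey} yields $\psi\in\Psi$ with
$\psi(w)=aC\ne1$. The claim is proved.

Take $\psi$ as in the claim, and a corresponding $\sigma$. The normal subgroup
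$N=\pi(\ker\psi)$ of $G$ meets $M$ trivially, so $N\cap H\subseteq C$.
Therefore,
$$
|P|\le|H:N\cap H|\le|G:N|=|F:R\ker\psi|\le|F:\ker\psi|\le|P|.
$$
Thus $R\subseteq\ker\psi$ and $N\cap H=C$. In other words, $\psi=\tau\pi$,
where the kernel of $\tau\colon G\to P$ meets $H$ in $C$. The pair
$(\sigma,\tau)$ is a homomorphism $G\to H$. Its restriction to $H$ is the
identity modulo $K$ and is injective on $K$, so it is an automorphism.
Composing with the inverse automorphism, we obtain a retraction.

\head{Sufficiency in assertion 1).}
Assume that $K$ is abelian and that (A) and (B) hold. Fix the element $h$ from
(B) and put $y=y_h$. We use three elementary remarks about a component $A$.
\begin{itemize}
\item The non-injective endomorphisms of the module $A$ are nilpotent and form
an ideal (Fitting's lemma).
\item A crossed homomorphism from a group to $A$ restricts to an equivariant
homomorphism on any normal subgroup acting trivially on $A$.
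\item By (A), $C(S)=C(A)$ for every minimal normal subgroup $S\subseteq A$.
\end{itemize}

Each $\sigma\in\Sigma$ makes $K$ a $G$-module with the same submodules and
endomorphisms as the $H$-module $K$. Let $N=N(\sigma,A)$ be the kernel of the
action of $G$ on $A$. Then $G=HN$ and $H\cap N=C(A)$, so $N$ determines this
action. Only finitely many subgroups $N$ arise, since $G$ is generated by $H$
and $x_1,\dots,x_t$. Call a pair $(N,A)$ of this form \emph{bad} if $A$ is
noncentral and no $G$-equivariant homomorphism $N\to A$ is injective on $A$.

\begin{Lemma}\label{Lglue}
If, for some $\sigma\in\Sigma$, none of the pairs $(N(\sigma,A),A)$ is bad,
then $H$ is a retract of $G$.
\end{Lemma}

\begin{proof}
First we find, for each component $A$, an equivariant homomorphism
$\ker\sigma\to A$ that is the identity on $A$. If $A$ is noncentral, this
follows from the hypothesis after composing with an automorphism of the module
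$A$. If $A$ is central, it is cyclic of some prime power order $q$, and
$H=A\times D$ by (A). Verbal closedness then gives
$A\cap G'G^q=A\cap H'H^q=1$. A cyclic subgroup of order $q$ in an abelian group
of exponent $q$ is a direct factor. So there is even a homomorphism $G\to A$
that is the identity on $A$.

Let $\mathcal F$ be the set of restrictions to $K$ of equivariant homomorphisms
$\ker\sigma\to K$. It is an additive group, closed under composition on the
left with endomorphisms of the module $K$. Choose an idempotent
$\varepsilon\in\mathcal F$ with maximal image. If $\varepsilon\ne1$, take a
component $A\subseteq\ker\varepsilon$ and a projection $\eta\in\mathcal F$ onto
$A$. Then $\varepsilon+\eta-\eta\varepsilon\in\mathcal F$ is an idempotent with
the larger image $\varepsilon(K)\oplus A$. Hence $\varepsilon=1$, and some
equivariant homomorphism $f\colon\ker\sigma\to K$ is the identity on $K$.

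Since $G=H\ker\sigma$ and $H\cap\ker\sigma=K$, the formula $xn\mapsto xf(n)$,
where $x\in H$ and $n\in\ker\sigma$, defines a retraction.
\end{proof}

Consider a bad pair $(N,A)$. Let $\chi$ be the character from (B), and let
$\eta\colon C(A)=A\times D\to A$ be the projection given by (A).

\begin{Lemma}\label{Lwit}
There exists $r\in R$ such that
$$
\chi\eta\bigl(h^{-1}\phi(yr)\bigr)\ne0
$$
for every $\phi\colon F\to H$ covering some $\sigma\in\Sigma$ with
$N(\sigma,A)=N$.
\end{Lemma}

\begin{proof}
Put $P=H/D$ and identify $A$ with $C(A)/D$. Modulo $D$, each such $\phi$ is a
lift $F\to P$ of the same homomorphism $F\to G/N=P/A$. Fix a lift $\psi_0$ with
$\psi_0(y)=hD$. The lifts are precisely the maps $v\mapsto\psi_0(v)\delta(v)$,
where $\delta\colon F\to A$ is a crossed homomorphism. On $R$, both $\psi_0$
and $\delta$ are equivariant homomorphisms to $A$. We have to find $r\in R$
such that
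\begin{equation}\label{need}
\chi\bigl(\psi_0(r)+\delta(y)+\delta(r)\bigr)\ne0\quad\text{for all }\delta.
\end{equation}

A crossed homomorphism $F\to A$ may take arbitrary values on the basis of $F$.
So the group of all $\delta$ is the character group of the direct sum $\Delta$
of copies of $\mathrm{Hom}(A,\Q/\Z)$ indexed by this basis. For $v\in F$, the
functional $\delta\mapsto\chi(\delta(v))$ depends on finitely many coordinates.
It is therefore an element of $\Delta$, which we denote by $\partial v$. The
map $\partial$ is a homomorphism on $R$.

We claim that $\partial y\in\partial R$. Otherwise, some $\delta$ satisfies
$\chi(\delta(R))=0$ and $\chi(\delta(y))\ne0$. As $\delta(R)$ is a submodule
and $\chi$ is core-free, $\delta(R)=0$. Thus $\delta$ induces a crossed
homomorphism $G\to A$. Its restriction to $N$ is an equivariant homomorphism,
so it is not injective on $A$, because the pair is bad. Now (B) gives
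$\chi(\delta(y))=0$, a contradiction.

Choose $r_0\in R$ with $\partial r_0=-\partial y$. If $\chi(\psi_0(r))\ne0$ for
some $r\in R$ with $\partial r=\partial r_0$, then (\ref{need}) holds. Suppose
that there is no such $r$. Then $\chi\psi_0$ vanishes at $r_0$ and on the
kernel of $\partial|_R$. So it defines a character of $\partial R$, which
extends to $\Delta$. We obtain $\delta$ such that $\chi\delta=-\chi\psi_0$ on
$R$. In particular,
$$
\chi(\delta(y))=-\chi(\delta(r_0))=\chi(\psi_0(r_0))=0.
$$
Since $\chi$ is core-free, the lift $v\mapsto\psi_0(v)\delta(v)$ kills $R$ and
induces a homomorphism $\tau\colon G\to P$. On $H$, it has the form
$\tau(x)=xD\cdot\delta_1(x)$, where $\delta_1\colon H\to A$ is a crossed
homomorphism and $\delta_1(h)=\delta(y)$.

The restriction of $\tau$ to $N$ is an equivariant homomorphism to $A$. Hence
the endomorphism $\nu=\tau|_A=1+\delta_1|_A$ is not injective, and $\nu-1$ is
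invertible. The crossed homomorphism $\delta_2=(\nu-1)^{-1}\circ\delta_1$ is
the identity on $A$, while $\delta_1+\delta_2$ restricts to $\nu$. By (B),
$$
\chi(\delta_2(h))\ne0\quad\text{and}\quad
\chi(\delta_1(h))+\chi(\delta_2(h))=0.
$$
This contradicts the equality $\chi(\delta_1(h))=\chi(\delta(y))=0$.
\end{proof}

Suppose now that $H$ is not a retract of $G$. We combine the words from
Lemma~\ref{Lwit} into one. Let $N_1,\dots,N_s$ be all the distinct subgroups
occurring in bad pairs. For each $j$, choose one bad pair $(N_j,A_j)$. Denote
the corresponding character, projection and word $r$ by $\chi_j$, $\eta_j$ and
$v_j$.

Consider the external direct sum of the $G$-modules $A_j$. The kernel of the
action of $G$ on any simple submodule of $A_j$ is $N_j$, since $C(S)=C(A_j)$
for all minimal $S\subseteq A_j$. Hence every simple submodule of
$\bigoplus A_j$ lies in a single summand. It follows that the kernel of the
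character $\chi=\sum\chi_j$ contains no nonzero submodule. The characters
$a\mapsto\chi(a\lambda)$, where $\lambda\in\Z G$, thus form a group that
separates points, and so they exhaust all characters of $\bigoplus A_j$. In
particular, there are $\lambda_i\in\Z G$ such that, for $a\in A_j$,
\begin{equation}\label{sep}
\chi_j(a\lambda_j)=\chi_j(a)\quad\text{and}\quad
\chi_j(a\lambda_i)=0\ \text{ for }i\ne j.
\end{equation}
Put
$$
w=y\,v_1^{\lambda_1}\cdots v_s^{\lambda_s}.
$$
Here, for $\lambda=\sum n_gg$, the symbol $v^\lambda$ means the product, in any
order, of the elements $(v^{n_g})^{\tilde g}$, where $\tilde g\in F$ is a
preimage of $g$. Clearly $\pi(w)=h$. By Lemma~\ref{Lkey}, we have $\phi(w)=h$
for some $\phi$ covering some $\sigma\in\Sigma$.

By Lemma~\ref{Lglue}, some pair $(N(\sigma,A),A)$ is bad, so $N(\sigma,A)=N_j$
for some $j$. Then $C(A)=H\cap N_j=C(A_j)$, whence $N(\sigma,A_j)=N_j$. The
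elements $h^{-1}\phi(y)$ and $\phi(v_i)$ lie in $K$. With $G$ acting on $K$
through $\sigma$, the equality $\phi(w)=h$ reads
$$
h^{-1}\phi(y)+\sum_i\phi(v_i)\lambda_i=0.
$$
Apply $\chi_j\eta_j$. Since $\eta_j\colon K\to A_j$ is $G$-equivariant,
(\ref{sep}) gives $\chi_j\eta_j\bigl(h^{-1}\phi(yv_j)\bigr)=0$, contrary to
Lemma~\ref{Lwit}. This proves sufficiency.

\head{Proof of assertion 3).}
From now on, $H$ is strongly verbally closed. We do not assume that it is
finitely presented, so we need a substitute for retractions:
\begin{quote}\sl
if $H$ is algebraically closed in a group $G$, then there is a homomorphism
$\rho$ from $G$ to an ultrapower $H^*\supseteq H$ that is the identity on $H$.
\end{quote}
Indeed, for each finite $Y\subseteq G$, solve in $H$ the system consisting of
the equations $x_ax_b=x_{ab}$ (for $a,b,ab\in Y$) and $x_a=a$ (for
$a\in Y\cap H$). Then take an ultrafilter on the set of all $Y$ that contains
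every set $\{Y\mid Y\supseteq Y_0\}$.

\begin{Lemma}\label{Lcomm}
Let $U,U_1,\dots,U_t$ be subgroups of an ultrapower $H^*$ that are normalised
by $H$.
\begin{enumerate}
\item[\rm a)] If $U$ is centralised by a finite-index subgroup of $H$ (e.g., if
$U$ is finite), then $U\subseteq K$.
\item[\rm b)] If the $U_i$ commute pairwise and their product contains a
finite-index subgroup of $H$, then all of them, except at most one, lie in $K$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We work in $\Gamma^*=H^*/K$. Let $u\in\Gamma$ be special and let $E=\gp u$. By
{\L}o\'s's theorem, $E^*$ is malnormal in $\Gamma^*$. Suppose that a subgroup
normalised by $\Gamma$ commutes with a nontrivial element of $E^*$. Then it
lies in $E^*\cap(E^*)^g$ for $g\in\Gamma\setminus E$, so it is trivial. This
proves a).

In b), write $u^n=u_1\cdots u_t$, where $n\ge1$ and $u_i$ lies in the image of
$U_i$. Each $u_i$ commutes with $u^n$, so it belongs to $E^*$. Some $u_j$ is
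nontrivial, and it commutes with the image of $U_i$ for all $i\ne j$. Hence
these images are trivial.
\end{proof}

Let $L=C(X)$, where $X\subseteq K$ is normal in $H$, and put $Z=Z(L)$. By
Lemma~\ref{Lcomm}\,a), $Z\subseteq K$. Fix a prime $p$ dividing $|Z|$, and let
$S=\{z\in Z\mid z^p=1\}$. It suffices to construct, for each $p$, an
$H$-equivariant homomorphism $\psi_p\colon L\to Z$ that is the identity on $S$.
Indeed, compose each $\psi_p$ with the projection onto the Sylow $p$-subgroup
of $Z$, and multiply the results. The product is bijective on $Z$, and its
kernel is the required complement.

Let $s_1,\dots,s_d$ be a basis of $S$, and let $k-1$ be the number of subgroups
of $K$. Take $n>dk(p-1)$ and put $\Omega=\mathbb F_p^n\setminus\{0\}$. Let
$\mathcal P$ be the space of polynomials over $\mathbb F_p$ in $n$ variables,
of degree at most $k(p-1)$ and without constant term. Put
\begin{align*}
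Q&=\{(x_\omega)\in H^\Omega\mid x_\omega L=x_{\omega'}L
\text{ for all }\omega,\omega'\},\\
R_0&=\bigl\{\bigl(s_1^{f_1(\omega)}\cdots s_d^{f_d(\omega)}\bigr)_{\omega\in\Omega}
\bigm| f_1,\dots,f_d\in\mathcal P\bigr\}.
\end{align*}
The subgroup $R_0$ is normal in $Q$, because $L$ centralises $S$. By
Chevalley's theorem \cite{Che35}, any $d$ polynomials from $\mathcal P$ have a
common zero in $\Omega$. So every element of $R_0$ has a trivial coordinate.
Consequently, the diagonal copy of $H$ embeds in $Q/R_0$. It is verbally closed
there: if $w(q_1,q_2,\dots)=hr$ with $r\in R_0$, then a coordinate at which $r$
is trivial gives a solution in $H$.

We obtain a homomorphism $\rho\colon Q\to H^*$ that kills $R_0$ and is the
identity on the diagonal. Let $\rho_\omega\colon L\to H^*$ be its restriction
to the $\omega$th factor of $L^\Omega$, and let $L_\omega=\rho_\omega(L)$. The
maps $\rho_\omega$ are $H$-equivariant, their images commute pairwise and
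centralise $X$, and $x=\prod_\omega\rho_\omega(x)$ for $x\in L$.

Let $J$ be the set of those $\omega$ for which $L_\omega$ is not an abelian
subgroup of $K$. At most one $L_\omega$ is not contained in $K$, by
Lemma~\ref{Lcomm}\,b), and the nonabelian ones are pairwise distinct. So
$|J|\le k$. If $\omega\notin J$, then $L_\omega$ lies in $L$ and commutes with
all $L_{\omega'}$, including itself. Hence $L_\omega\subseteq Z$.

For each $\omega\in J$, choose a coordinate function $\xi_\omega$ that is
nonzero at $\omega$. The polynomial
$$
f=1-\prod_{\omega\in J}\bigl(1-\xi_\omega^{p-1}\bigr)
$$
belongs to $\mathcal P$, takes only the values 0 and 1, and equals 1 on $J$. For
$s\in S$, the element $(s^{f(\omega)})_\omega$ lies in $R_0$, so
$s=\prod_{f(\omega)=0}\rho_\omega(s)$. Thus
$\psi_p=\prod_{f(\omega)=0}\rho_\omega$ is as required. This proves 3); the
statement about $Z(H)$ is the case $X=1$.

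\head{Necessity in assertion 1).}
Let $K$ be nilpotent. Applying 3) to $L=C(Z(K))\supseteq K$, we get
$K'\cap Z(K)\subseteq L'\cap Z(L)=1$. Hence $K$ is abelian.

To prove (A), apply 3) to $L=C(S)\supseteq K$. Let
$\zeta\colon L\to Z(L)\subseteq K$ and $\eta\colon K\to A$ be equivariant
projections. The endomorphism $\eta\zeta|_A$ is the identity on $S$, so it is
not nilpotent and is therefore an automorphism of $A$. Its image is centralised
by $L$, so $A\subseteq Z(L)$. Thus $L=A\times\ker(\eta\zeta)$, which is (A). It
follows, in particular, that
\begin{equation}\label{nocentre}
A\cap Z(H)=1\quad\text{for every noncentral component }A.
\end{equation}

It remains to prove (B). For a noncentral component $A$, let $S$ range over the
minimal normal subgroups of $H$ contained in $A$. Let
$G_A\subseteq\prod_S H/S$ be the group of all tuples whose coordinates have the
same image in $\Gamma$. Put $M_A=\prod_S K/S$, and let
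$\iota_A\colon H\to G_A$ be the diagonal map.

\begin{Lemma}\label{Lchar}
Let $h\in H$. If an equation $w(x_1,\dots,x_n)=\iota_A(h)$ is solvable in $G_A$
but the equation $w(x_1,\dots,x_n)=h$ is not solvable in $H$, then $A$ has a
character with the properties required in {\rm(B)} for this $h$.
\end{Lemma}

\begin{proof}
Take $b_1,\dots,b_n\in H$ having the same images in $\Gamma$ as a solution in
$G_A$. Then $w(b_1,\dots,b_n)=hc$ for some $c\in K$. Moving the factors from
$K$ to the right, we find $\lambda_j\in\Z H$ such that
$$
w(b_1k_1,\dots,b_nk_n)=h\cdot\Bigl(c+\sum_jk_j\lambda_j\Bigr)
\quad\text{for all }k_j\in K.
$$
Consider the subgroup $V=\sum_jK\lambda_j$. The hypotheses imply that
$c\notin V$, but $c\in V+S$ for each $S$. Choose a character $\chi$ of $K$ with
$\chi(V)=0$ and $\chi(c)\ne0$. It vanishes on no $S$, so its restriction to $A$
is core-free.

Let $\delta\colon H\to A$ be a crossed homomorphism. Since $x\mapsto x\delta(x)$
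is an endomorphism of $H$, we have
$$
\delta(h)+\delta(c)=\delta(w(b_1,\dots,b_n))=\sum_j\delta(b_j)\lambda_j\in V.
$$
Also $\delta(V)\subseteq V$, because $\delta$ is a module homomorphism on $K$.
For any $S$, write $c=v+s$ with $v\in V$ and $s\in S$. Then
$$
\chi(\delta(h))=-\chi(\delta(s))\quad\text{and}\quad\chi(s)=\chi(c)\ne0.
$$
If $\delta$ is the identity on $A$, this gives $\chi(\delta(h))\ne0$. If
$\delta$ is not injective on $A$, we choose $S$ in its kernel and get
$\chi(\delta(h))=0$.
\end{proof}

Suppose that (B) fails. Let $G$ be the direct product of the groups $G_A$ over
all noncentral components, and let $\iota\colon H\to G$ be the diagonal map.
For each $h\in H$, some $A$ has no suitable character. So, by
Lemma~\ref{Lchar}, the equation $w=h$ is solvable in $H$ whenever $w=\iota(h)$
is solvable in $G$. Thus $\iota$ is injective (take $w=1$) and its image is
verbally closed. We obtain $\rho\colon G\to H^*$ such that $\rho\iota$ is the
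identity on $H$.

By Lemma~\ref{Lcomm}\,b), there is a component $A$ such that the images under
$\rho$ of all factors other than $G_A$ lie in $K$. These images are abelian, so
they commute with all of $\rho(G)$ and lie in $Z(H)$. Hence
$\rho\iota_A(a)\in a+Z(H)$ for $a\in A$. By Lemma~\ref{Lcomm}\,a), we also have
$\rho(M_A)\subseteq K$.

Let $\eta\colon K\to A$ be an equivariant projection. It kills $Z(H)$ by
(\ref{nocentre}), so $\eta\rho\iota_A$ is the identity on $A$. On the other
hand, this map is a sum of module endomorphisms of the form
$$
A\to K/S\to A,
$$
none of which is injective. This contradicts Fitting's lemma and completes the
proof of the Main Theorem.

\head{Proof of the corollaries.}
We use the following observation. If $K$ is abelian, $H=K\rtimes B$, and $\eta$
is an equivariant projection of $K$ onto a component $A$, then
$\delta_\eta(bk)=\eta(k)$ is a crossed homomorphism. The kernel of its
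restriction to $C(A)$ is a complement to $A$ in $C(A)$ that is normal in $H$.

In Corollary~\ref{Ccyc}, the components are the Sylow subgroups of $K$. Let $A$
be the Sylow $p$-subgroup. If (A) holds, then $H/C(A)=H/C(S)$ has order
dividing $p-1$. By the Schur--Zassenhaus theorem, $H/D$ splits over $A$. This
gives a crossed homomorphism $H\to A$ that is the identity on $A$. The sum of
these maps over all $p$ is the identity on $K$, and its zero set is a
complement to $K$. Conversely, the automorphisms of $A$ that are trivial on $S$
form a $p$-group. So the conditions of the corollary give $C(S)=C(A)$, and (A)
follows from the observation. For (B), take injective characters and an element
$h\in K$ whose order is the product of all prime divisors of $|K|$.

In Corollary~\ref{Cmin}, the nonabelian case is assertion 2). In the abelian
case, a non-injective endomorphism of the module $K$ is zero. So (B) holds for
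any $h\in K$ and any $\chi$ with $\chi(h)\ne0$, and only (A) remains.

In Corollary~\ref{Csplit}, the module $K=Z(H)\oplus[K,H]$ is completely
reducible and its components are simple. So (A) holds by the observation.
Suppose that $k$ generates the module $[K,H]$, and let $\eta$ be a projection
onto a noncentral component $A$. A module homomorphism $f\colon K\to A$ is
determined by $f(k)$. Hence $\eta(k)$ lies outside the subgroup
$\{f(k)\mid f(A)=0\}$. A character of $A$ that vanishes on this subgroup but
not at $\eta(k)$ satisfies (B) with $h=k$.

Conversely, let (B) hold for $h=bk$, where $b\in B$ and $k\in K$. If the
submodule generated by $k$ did not contain $[K,H]$, some projection $\eta$ onto
a noncentral component would kill $k$. Then $\delta_\eta(h)=0$, contrary to
(B). So $[K,H]$ is a direct summand of a cyclic module and is itself cyclic.

\begin{thebibliography}{KMM18}

\bibitem[Bog18]{Bog18}
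O. Bogopolski, Equations in acylindrically hyperbolic groups and verbal
closedness, arXiv:1805.08071. (Statement numbers refer to the preprint.)

\bibitem[Bog19]{Bog19}
O. Bogopolski, On finite systems of equations in acylindrically hyperbolic
groups, arXiv:1903.10906.

\bibitem[Bog22]{Bog22}
O. Bogopolski, Equations in acylindrically hyperbolic groups and verbal
closedness, Groups Geom. Dyn. 16:2 (2022), 613--682.

\bibitem[Che35]{Che35}
C. Chevalley, D\'emonstration d'une hypoth\`ese de M. Artin, Abh. Math. Semin.
Univ. Hambg. 11 (1935), 73--75.

\bibitem[DGO17]{DGO17}
F. Dahmani, V. Guirardel, D. Osin, Hyperbolically embedded subgroups and
rotating families in groups acting on hyperbolic spaces, Mem. Amer. Math. Soc.
245 (2017), no. 1156.

\bibitem[Den24]{Den24}
F. D. Denissov, Finite normal subgroups of strongly verbally closed groups,
J. Group Theory 27:5 (2024), 1039--1057.

\bibitem[DK24]{DK24}
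F. D. Denissov, A. A. Klyachko, The centre of a finitely generated strongly
verbally closed group is almost always pure, Q. J. Math. 75:3 (2024),
1149--1156.

\bibitem[KM18]{KM18}
A. A. Klyachko, A. M. Mazhuga, Verbally closed virtually free subgroups,
Sb. Math. 209:6 (2018), 850--856.

\bibitem[KMM18]{KMM18}
A. A. Klyachko, A. M. Mazhuga, V. Yu. Miroshnichenko, Virtually free
finite-normal-subgroup-free groups are strongly verbally closed, J. Algebra 510
(2018), 319--330.

\bibitem[KMO23]{KMO23}
A. A. Klyachko, V. Yu. Miroshnichenko, A. Yu. Olshanskii, Finite and nilpotent
strongly verbally closed groups, J. Algebra Appl. 22:9 (2023), 2350188.

\bibitem[Mazh18]{Mazh18}
A. M. Mazhuga, Strongly verbally closed groups, J. Algebra 493 (2018),
171--184.

\bibitem[Mazh19]{Mazh19}
A. M. Mazhuga, Free products of groups are strongly verbally closed, Sb. Math.
210:10 (2019), 1456--1492.

\bibitem[MO15]{MO15}
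A. Minasyan, D. Osin, Acylindrical hyperbolicity of groups acting on trees,
Math. Ann. 362 (2015), 1055--1105.

\bibitem[MR14]{MR14}
A. Myasnikov, V. Roman'kov, Verbally closed subgroups of free groups, J. Group
Theory 17:1 (2014), 29--40.

\bibitem[Osin16]{Osin16}
D. Osin, Acylindrically hyperbolic groups, Trans. Amer. Math. Soc. 368 (2016),
851--888.

\bibitem[OT13]{OT13}
D. Osin, A. Thom, Normal generation and $\ell^2$-Betti numbers of groups,
Math. Ann. 355 (2013), 1331--1347.

\bibitem[War69]{War69}
R. B. Warfield, Jr., Purity and algebraic compactness for modules, Pacific J.
Math. 28 (1969), 699--719.

\end{thebibliography}

\end{document}
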